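# Homogenization of non-smooth semilinear elliptic systems by the classical implicit function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recke (2026) proved that a non-degenerate solution of a homogenized semilinear elliptic system persists under H-convergence and is locally unique in $L^\infty$, provided the system is planar or triangular. His proof combines a generalized implicit function theorem with two maximal regularity theorems. We give a short proof that uses none of them. Once the principal part is inverted, the linearizations converge in operator norm on a Hölder space, so the classical implicit function theorem applies. The one linear estimate that we need is proved in full from textbook facts.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain. We write
$$
H^1_0=W^{1,2}_0(\Omega;\mathbb R^n),\quad C^0=C(\overline\Omega;\mathbb R^n),\quad C^\gamma=C^{0,\gamma}(\overline\Omega;\mathbb R^n),\quad L^p=L^p(\Omega;\mathbb R^{nN}).
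$$
A tensor $a=[a^{\alpha\beta}_{ij}]$ acts by $(a\xi)^\alpha_i=\sum_{j,\beta}a^{\alpha\beta}_{ij}\xi^\beta_j$. Given bounded measurable tensor fields $a_\varepsilon$, $\varepsilon\ge0$, consider
$$
\operatorname{div}\big(a_\varepsilon\nabla u+f(x,u)\big)=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{$P_\varepsilon$}
$$
A *weak solution* is a function $u\in H^1_0\cap C^0$ that satisfies the equation when tested against $H^1_0$. The hypotheses are those of [1].

**(A1)** There is $\nu>0$ such that $a_\varepsilon\xi\cdot\xi\ge\nu|\xi|^2$ and $|a_\varepsilon\xi|\le\nu^{-1}|\xi|$ a.e. in $\Omega$, for all $\xi\in\mathbb R^{nN}$ and $\varepsilon>0$.

**(A2)** Either $N=2$, or every $a_\varepsilon$ with $\varepsilon>0$ is triangular, that is, its blocks $a_\varepsilon^{\alpha\beta}$ vanish for $\alpha>\beta$.

**(A3)** $a_\varepsilon$ H-converges to $a_0$ as $\varepsilon\to0$. We use only the following part of this hypothesis. For $g\in L^2$ and $\varepsilon\ge0$, the problem $\operatorname{div}(a_\varepsilon\nabla u+g)=0$ has a unique solution $u=S_\varepsilon g\in H^1_0$, and
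$$
S_\varepsilon g\rightharpoonup S_0g\quad\text{weakly in }H^1_0\text{ as }\varepsilon\to0 .
$$

**(A4)** For some $p>N$, the map $F(u)=f(\cdot,u(\cdot))$ is continuously differentiable from $C^0$ to $L^p$. As in [1], its derivative is written $F'(u)v=\partial_uf(\cdot,u)v$.

For the weak formulation to make sense one needs $p\ge2$. This is automatic if $N\ge2$. If $N=1$ it is tacit in [1], and we assume it too. Section 4 shows that the statement is false without it.

**Theorem 1.** *Assume (A1)–(A4). Let $u_0$ be a weak solution of $(P_0)$ such that*
$$
\operatorname{div}\big(a_0\nabla v+F'(u_0)v\big)=0 \tag{1}
$$
*has no nonzero weak solution $v\in H^1_0\cap C^0$. Then there are $\varepsilon_0,\delta>0$ such that, for $0<\varepsilon\le\varepsilon_0$, problem $(P_\varepsilon)$ has exactly one weak solution $u_\varepsilon$ with $\|u_\varepsilon-u_0\|_\infty<\delta$. As $\varepsilon\to0$, $u_\varepsilon\to u_0$ uniformly, and even in a Hölder norm.*

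### Previous work

Theorem 1, with uniform convergence, is due to Recke [1, Theorem 1.1]. Earlier papers treat periodic planar systems (Nefedov and Recke [2]), and periodic coefficients with localized defects (Recke [3, 4]). To my knowledge, [1] contains the only previous proof of the general statement.

That proof starts from the obstacle that the linearized operators do not converge in norm. It works around the obstacle as follows.

- It imports two maximal regularity theorems: Gröger's [5] in $W^{\pm1,p}$ for planar systems, and that of Griepentrog and Recke [6] in Sobolev–Morrey spaces of functions and functionals for triangular systems.
- It proves by contradiction that the $\varepsilon$-dependent linearizations are uniformly invertible in those spaces, using an H-convergence lemma for varying right-hand sides.
- It runs a contraction argument on moving balls, centred at $\varepsilon$-dependent approximate solutions.

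In one dimension, Recke [4] already inverts the principal part and works in $C^0$. He points out in his last remark that the linearizations still fail to converge in norm, and he again needs a generalized implicit function theorem.

### What is new

The obstacle disappears in a space $X$ that lies between two compact embeddings,
$$
C^\gamma\Subset X\Subset C^0 .
$$
The first embedding turns H-convergence into strong convergence of the operators $S_\varepsilon:L^p\to X$. The second turns this into **norm** convergence of $S_\varepsilon F'(u_0):X\to X$. The classical implicit function theorem then applies to $u=S_\varepsilon F(u)$ at $u_0$ itself. We use one space for all cases, and invert one linearized operator, which does not depend on $\varepsilon$. This is Section 2.

Maximal regularity is no longer needed. The following bound is enough.

**Proposition 2.** *Assume (A1) and (A2), and let $p>N$, $p\ge2$. There are $\gamma\in(0,1)$ and $C$, depending only on $\Omega,n,\nu,p$, such that*
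$$
\|S_\varepsilon g\|_{C^\gamma}\le C\|g\|_{L^p}\qquad\text{for all }\varepsilon>0,\ g\in L^p .
$$

The bound is known, since it follows from [5, 6]. With the results that [1] cites, Section 2 alone is therefore a complete proof. We do not use those results. Section 3 proves Proposition 2 directly, by summing one geometric series.

Apart from basic functional analysis and the Sobolev and Poincaré inequalities, we quote only Morrey's growth lemma and the De Giorgi–Nash theorem for a single homogeneous equation. The latter is used only when $N\ge3$.

The individual devices are classical. Composing strongly convergent operators with a compact one is basic to Anselone's approximation theory [7]. The compactness argument in Step 1 below also occurs in [1, Lemma 3.2]. Hole-filling is due to Widman [8]. Dyadic splitting is the usual way to bound singular integrals in Morrey norms (cf. Peetre [9]), and Morrey norms are used for triangular systems in [6].

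## 2. Proof of Theorem 1

Take $\gamma$ from Proposition 2 and put $X=C^{\gamma/2}$. By the Arzelà–Ascoli theorem, both embeddings $C^\gamma\subset X\subset C^0$ are compact.

**Step 1: strong convergence.** Let $g\in L^p$. By Proposition 2, the family $(S_\varepsilon g)_{\varepsilon>0}$ is precompact in $X$. By (A3), its only possible limit point as $\varepsilon\to0$ is $S_0g$. Hence $S_0g\in X$ and, for some constant $M$,
$$
S_\varepsilon g\to S_0g\ \text{ in }X,\qquad \|S_\varepsilon\|_{L^p\to X}\le M\quad\text{for all }\varepsilon\ge0. \tag{2}
$$
The bound for $\varepsilon=0$ follows by passing to the limit, so $a_0$ need not be triangular.

Consequently, for every $\varepsilon\ge0$, the weak solutions of $(P_\varepsilon)$ are exactly the zeros of the continuously differentiable map
$$
\Phi_\varepsilon:X\to X,\qquad \Phi_\varepsilon(u)=u-S_\varepsilon F(u).
$$
In particular $u_0\in X$, and
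$$
\Phi_\varepsilon(u_0)=(S_0-S_\varepsilon)F(u_0)\to0\quad\text{in }X. \tag{3}
$$

**Step 2: norm convergence.** The operator $F'(u_0):X\to L^p$ is compact, because it factors through $C^0$. Uniformly bounded operators that converge pointwise converge uniformly on precompact sets. So (2) gives
$$
\|(S_\varepsilon-S_0)F'(u_0)\|_{X\to X}\to0 .
$$
Put $J=\Phi_0'(u_0)=I-S_0F'(u_0)$. Then, as $\varepsilon\to0$ and $u\to u_0$ in $X$,
$$
\|\Phi_\varepsilon'(u)-J\|\le M\|F'(u)-F'(u_0)\|_{X\to L^p}+\|(S_\varepsilon-S_0)F'(u_0)\|_{X\to X}\to0. \tag{4}
$$
The operator $J$ is a compact perturbation of the identity. Its kernel consists of weak solutions of (1), and so is trivial. By the Fredholm alternative, $J$ is invertible.

**Step 3: the implicit function theorem.** Properties (3), (4) and the invertibility of $J$ are what the classical implicit function theorem requires. We recall its proof, to make clear that continuity in $\varepsilon$ is needed only at $\varepsilon=0$.

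By (4), there is $\rho>0$ such that, for small $\varepsilon$, the map $u\mapsto u-J^{-1}\Phi_\varepsilon(u)$ has derivative of norm at most $1/2$ on the ball $\|u-u_0\|_X\le\rho$. By (3), for small $\varepsilon$ it moves $u_0$ by at most $\rho/2$. It is therefore a contraction of this ball into itself. So $\Phi_\varepsilon$ has exactly one zero $u_\varepsilon$ in the ball, and
$$
\|u_\varepsilon-u_0\|_X\le2\|J^{-1}\Phi_\varepsilon(u_0)\|_X\to0 .
$$

**Step 4: uniqueness in the uniform norm.** Choose $\delta>0$ so that $M\|F(u)-F(u_0)\|_{L^p}\le\rho/2$ whenever $u\in C^0$ and $\|u-u_0\|_\infty<\delta$. If such a $u$ is a weak solution of $(P_\varepsilon)$, then
$$
\|u-u_0\|_X=\big\|S_\varepsilon\big(F(u)-F(u_0)\big)-\Phi_\varepsilon(u_0)\big\|_X\le\rho/2+\|\Phi_\varepsilon(u_0)\|_X .
$$
For small $\varepsilon$ the right-hand side is at most $\rho$, so $u=u_\varepsilon$. Finally, $\|u_\varepsilon-u_0\|_\infty<\delta$ for small $\varepsilon$, by Step 3. ∎

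## 3. Proof of Proposition 2

Fix $\varepsilon>0$ and write $a=a_\varepsilon$, $S=S_\varepsilon$. All constants and exponents depend only on $\Omega,n,\nu,p$. Functions on $\Omega$ are extended by zero. For a set $E$, the symbol $\|\cdot\|_E$ denotes the $L^2(E)$ norm. The balls $B_r=B_r(x)$ have a common, arbitrary centre $x\in\Omega$.

Testing the equation for $Sg$ with $Sg$ gives
$$
\|\nabla Sg\|_\Omega\le\nu^{-1}\|g\|_\Omega. \tag{5}
$$
If $N=1$, this proves the proposition, because $H^1_0\subset C^{1/2}$. From now on $N\ge2$.

We shall consider functions $h$ with
$$
h\in H^1_0,\qquad \operatorname{div}(a\nabla h)=0\ \text{ in }\Omega\cap B_R,\qquad 0<R\le\operatorname{diam}\Omega. \tag{6}
$$
These are the two textbook facts that we use.

**De Giorgi–Nash.** *Let $n=1$. There is $\sigma>0$ such that every $h$ satisfying (6) is continuous in $B_R$ and*
$$
\operatorname{osc}_{B_r}h\le C(r/R)^\sigma R^{-N/2}\|h\|_{B_R}\qquad(0<r\le R/2).
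$$
This is [10, Theorems 8.24, 8.25 and 8.29], applied after rescaling $B_R$ to the unit ball. The rescaled domains satisfy a common exterior cone condition.

**Morrey's lemma** [10, Theorem 7.19]. *Let $u\in W^{1,2}(\mathbb R^N)$ and $0<\gamma<1$. If $\|\nabla u\|_B\le Kr^{N/2-1+\gamma}$ for all $r>0$ and all balls $B$ of radius $r$, then $|u(y)-u(z)|\le C(N,\gamma)K|y-z|^\gamma$.*

### Decay for the homogeneous equation

**Lemma 3.** *Suppose that $N=2$ or $n=1$. There is $\mu>N/2-1$ such that every $h$ satisfying (6) obeys*
$$
\|\nabla h\|_{B_r}\le C(r/R)^\mu\|\nabla h\|_\Omega\qquad(0<r\le R).
$$

*Proof.* We may assume $r\le R/4$. Let $c\in\mathbb R^n$ be arbitrary if $B_{2r}\subset\Omega$, and let $c=0$ otherwise. Take $\eta\in C_c^\infty(B_{2r})$ with $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/r$. Testing (6) with $\eta^2(h-c)$ gives Caccioppoli's inequality
$$
\|\nabla h\|_{B_r}\le Cr^{-1}\|h-c\|_{B_{2r}\setminus B_r}. \tag{7}
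$$

*Case $N\ge3$, $n=1$.* If $B_{2r}\subset\Omega$, take $c=h(x)$. Then $c$ is always a value of $h$ in $B_{2r}$. The Hölder and Sobolev inequalities give $\|h\|_{B_R}\le CR\|\nabla h\|_\Omega$. So (7) and De Giorgi–Nash yield
$$
\|\nabla h\|_{B_r}\le Cr^{N/2-1}\operatorname{osc}_{B_{2r}}h\le C(r/R)^{N/2-1+\sigma}\|\nabla h\|_\Omega .
$$

*Case $N=2$.* Since $\Omega$ is bounded and Lipschitz, there is $\kappa>0$ with $|B_t(y)\setminus\Omega|\ge\kappa t^2$ for all $y\in\partial\Omega$ and $t>0$. Fix $L>2$ with $\kappa(L-2)^2\ge\pi+1$, and put $A=B_{Lr}\setminus B_r$.

If $B_{2r}\subset\Omega$, let $c$ be the mean of $h$ over $A$. Otherwise $c=0$, and $B_{Lr}$ contains a ball $B_{(L-2)r}(y)$ with $y\in\partial\Omega$, so $h$ vanishes on a subset of $A$ of measure at least $r^2$. In both cases Poincaré's inequality on the annulus gives $\|h-c\|_A\le Cr\|\nabla h\|_A$. By (7),
$$
\|\nabla h\|_{B_r}^2\le C_1\big(\|\nabla h\|_{B_{Lr}}^2-\|\nabla h\|_{B_r}^2\big).
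$$
Thus $\|\nabla h\|_{B_r}\le L^{-\mu}\|\nabla h\|_{B_{Lr}}$, where $\mu>0$ is defined by $L^{-2\mu}=C_1/(1+C_1)$. Iterate until the radius exceeds $R/4$. ∎

### Summing over annuli

Take $\mu$ from Lemma 3, using the scalar case if $N\ge3$. Since $p>N$, we can fix $\gamma\in(0,1)$ so small that
$$
s:=N/2-1+\gamma<\min\{\mu,\ N/2-N/p\}.
$$
Put
$$
[g]=\sup_{x\in\Omega,\ r>0}r^{-s}\|g\|_{B_r(x)} .
$$
Hölder's inequality and the boundedness of $\Omega$ give $[g]\le C\|g\|_{L^p}$. It suffices to prove
$$
[\nabla Sg]\le C[g]\qquad\text{whenever }[g]<\infty. \tag{8}
$$
Indeed, every ball that meets $\Omega$ lies in a ball of twice the radius centred in $\Omega$. So (8) and Morrey's lemma bound the $\gamma$-Hölder seminorm of $Sg$ on $\mathbb R^N$ by $C\|g\|_{L^p}$. This also bounds the supremum, since $Sg$ vanishes outside $\Omega$.

*Proof of (8) if $N=2$ or $n=1$.* Fix $x\in\Omega$ and $r>0$. Write $g=\sum_{k\ge0}g_k$, where
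$$
g_0=g\,\mathbf 1_{B_r},\qquad g_k=g\,\mathbf 1_{B_{2^kr}\setminus B_{2^{k-1}r}}\quad(k\ge1).
$$
Terms with $k\ge1$ and $2^{k-1}r>\operatorname{diam}\Omega$ vanish, so the sum is finite. For the other $k\ge1$, the function $Sg_k$ satisfies (6) with $R=2^{k-1}r$. By Lemma 3 and (5),
$$
\|\nabla Sg_k\|_{B_r}\le C\,2^{-k\mu}\|g_k\|_\Omega\le C\,2^{-k(\mu-s)}r^s[g].
$$
For $k=0$ the same bound follows from (5) alone. Since $s<\mu$, summing over $k$ gives (8).

*Proof of (8) if $N\ge3$ and $a$ is triangular.* The components of $u=Sg$ solve the scalar equations
$$
\operatorname{div}\Big(a^{\alpha\alpha}\nabla u^\alpha+g^\alpha+\sum_{\beta>\alpha}a^{\alpha\beta}\nabla u^\beta\Big)=0,
$$
and each diagonal block $a^{\alpha\alpha}$ satisfies (A1). The scalar case of (8) gives, successively for $\alpha=n,n-1,\dots,1$,
$$
[\nabla u^\alpha]\le C\Big([g^\alpha]+\sum_{\beta>\alpha}[\nabla u^\beta]\Big)\le C[g].
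$$
This proves Proposition 2, and completes the proof of Theorem 1. ∎

## 4. The convention $p\ge2$ in one dimension

Read literally, the hypotheses of [1] allow $N=1$ and $1<p<2$, although the proof there uses $L^p\subset L^2$. The following example shows that this range must be excluded.

Let $\Omega=(0,1)$, $n=1$, $a_\varepsilon=1+\min\{\varepsilon,1\}$ and $u_0(x)=x(1-x)$. Take a dense sequence $(q_k)$ in $\Omega$, and put
$$
b(x)=\sum_{k\ge1}2^{-k}|x-q_k|^{-1/2},\qquad f(x,u)=-u_0'(x)+b(x)\big(u-u_0(x)\big).
$$
Then $b\in L^p$ for every $p<2$, so (A1)–(A4) hold with $1<p<2$, and $u_0$ solves $(P_0)$.

The function $b$ is not square integrable on any subinterval. Hence a continuous $v$ with $bv\in L^2$ must vanish. If $v\in H^1_0$ solves (1), then $v'+bv$ is constant, so $v=0$. Thus $u_0$ is non-degenerate. In the same way, a solution $u\in H^1_0$ of $(P_\varepsilon)$ has $b(u-u_0)\in L^2$, so $u=u_0$. But $u_0$ does not solve $(P_\varepsilon)$ for $\varepsilon>0$, because $(a_\varepsilon-1)u_0'$ is not constant.

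Theorem 1 therefore covers every pair $(N,p)$ for which the statement in [1] holds.
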